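\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}

\title{The Sharp Arc Bound in Bondy's Conjecture on\\ Cyclic Spanning Subdigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $D$ be a strong digraph with $n\ge2$ vertices and stability number $\alpha$. In 1995, Bondy conjectured that $D$ has a cyclic spanning subdigraph, that is, a spanning union of directed cycles, with cyclomatic number at most $\alpha$. Such a subdigraph has at most $n+\alpha-1$ arcs. We prove that a cyclic spanning subdigraph with at most $n+\alpha-1$ arcs always exists. This improves the bound $n+2\alpha-2$ which follows from a theorem of Bessy and Thomass\'e, and it is best possible for every $\alpha$. We can also require each component of the subdigraph to satisfy Bondy's inequality. Hence the conjecture holds whenever $D$ cannot be partitioned into two or more non-trivial strong subdigraphs. We do not prove the full conjecture, in which the number of components is also counted.
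\end{abstract}

\section{Introduction}\label{sec:intro}

We consider finite digraphs without loops or parallel arcs. Two opposite arcs are allowed and form a cycle of length $2$; a digraph without such a cycle is an \emph{oriented graph}. Paths and cycles are directed unless we say otherwise, and a single vertex is a path. A digraph is \emph{strong} if each vertex can be reached from each other vertex by a path, and \emph{non-trivial} if it has at least two vertices. The \emph{stability number} $\alpha(D)$ is the largest size of a set of vertices of $D$ which spans no arc. The subdigraph induced by $T\subseteq V(D)$ is denoted by $D[T]$. The \emph{components} of a digraph are those of its underlying graph. We write $n(H)$, $m(H)$ and $c(H)$ for the numbers of vertices, arcs and components of a digraph $H$. Its \emph{cyclomatic number} is
\[
\mu(H)=m(H)-n(H)+c(H).
\]
We call $H$ \emph{cyclic} if it is a union of cycles or, equivalently, if all its components are strong and non-trivial.

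The starting point of the subject is the following theorem of Gallai and Milgram~\cite{GM}.

\begin{theorem}\label{thm:GM}
The vertex set of every digraph $D$ can be partitioned into at most $\alpha(D)$ paths.
\end{theorem}

Gallai~\cite{Gallai} conjectured that the vertices of a non-trivial strong digraph $D$ can be covered by at most $\alpha(D)$ cycles, which are allowed to intersect. This was proved by Camion~\cite{Camion} for $\alpha(D)=1$, by Chen and Manalastas~\cite{CM} for $\alpha(D)=2$, and by Bessy and Thomass\'e~\cite{BT07} in general. The number of cycles says little about the size of their union, because two cycles may meet and separate arbitrarily often. In 1995, Bondy~\cite{Bondy} proposed a strengthening which controls the union; see also~\cite{BT03,OPG}.

\begin{conjecture}\label{conj:Bondy}
Every non-trivial strong digraph $D$ has a cyclic spanning subdigraph $H$ with $\mu(H)\le\alpha(D)$.
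\end{conjecture}

Conjecture~\ref{conj:Bondy} is known for $\alpha(D)\le2$~\cite{Bondy,Camion,CM}. Its inequality can be written as $m(H)\le n(D)+\alpha(D)-c(H)$. Since $c(H)\ge1$, the conjecture predicts that $n(D)+\alpha(D)-1$ arcs always suffice to put every vertex on a cycle. The closest earlier result, and the best general bound that we know of, is due to Bessy and Thomass\'e~\cite{BT03}. They proved that $D$ has a strong spanning subdigraph with at most $n(D)+2\alpha(D)-2$ arcs. Examples of Favaron, given in~\cite{BT03}, show that the coefficient $2$ is necessary when the subdigraph has to be strong.

We show that for cyclic subdigraphs the bound predicted by Bondy's conjecture is the correct one. Our result applies to an arbitrary set of vertices to be covered.

\begin{theorem}\label{thm:main}
Let $D$ be a non-trivial strong digraph and let $T$ be a non-empty subset of $V(D)$. Then $D$ has a cyclic subdigraph $H$ such that $T\subseteq V(H)$ and
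\[
m(H)\le n(H)+\alpha(D[T])-1.
\]
\end{theorem}

For $T=V(D)$, the bound is attained by oriented graphs with any given stability number and arbitrarily many vertices; see Proposition~\ref{prop:sharp}. The consequences for Conjecture~\ref{conj:Bondy} are as follows.

\begin{corollary}\label{cor:main}
Let $D$ be a non-trivial strong digraph, and let $H$ be a cyclic spanning subdigraph of $D$ with as few arcs as possible.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:global} We have $m(H)\le n(D)+\alpha(D)-1$, that is, $\mu(H)\le\alpha(D)+c(H)-1$.
\item\label{it:local} Every component $C$ of $H$ satisfies $\mu(C)\le\alpha(D[V(C)])$.
\item\label{it:indec} Suppose that $V(D)$ has no partition into two or more sets which induce non-trivial strong subdigraphs. Then $H$ is strong and $\mu(H)\le\alpha(D)$, so Conjecture~\ref{conj:Bondy} holds for $D$.
\end{enumerate}
\end{corollary}

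Part~\ref{it:indec} applies, for instance, to every non-trivial strong digraph without two vertex-disjoint cycles. For general digraphs, part~\ref{it:global} falls short of Conjecture~\ref{conj:Bondy} by the term $c(H)-1$, which we have not been able to remove.

Here is an outline of the proof for $T=V(D)$. We would like to take the paths of Theorem~\ref{thm:GM} and to send flow from their last vertices back to their first vertices along a forest. The return routes may have to pass through the paths themselves, and each such passage can cost an additional arc. We can reserve a forest for the return routes and apply Theorem~\ref{thm:GM} to the remaining vertices, but then the ends of the paths change, and the forest may no longer suit them. Brouwer's fixed point theorem resolves this circularity in a fractional sense. It gives a chain of forests such that an average of the corresponding path partitions can be closed up inside the smallest forest. The largest forest then provides an upper bound on the number of arcs which is an affine function of the path partition. Such a bound survives rounding to an integral flow.

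Section~\ref{sec:forests} contains the fixed point argument, and Section~\ref{sec:weight} contains the affine bound and the rounding. We combine them in Section~\ref{sec:proof}. In Section~\ref{sec:remarks} we give extremal examples and discuss what remains of the conjecture.

\section{The forests}\label{sec:forests}

In this section, $N$ is a non-trivial strong digraph with vertex set $X$ and arc set $E$. We call the elements of $X$ \emph{nodes}. A \emph{forest} of $N$ is a set $B\subseteq E$, possibly empty, which contains no undirected cycle; here two opposite arcs count as an undirected cycle.

For $S\subseteq E$, let $\chi_S\in\RR^E$ be the incidence vector of $S$, and write $\chi_e$ for $\chi_{\{e\}}$. A vector is \emph{supported on} $S$ if it vanishes outside $S$. For $f\in\RR^E$, define $\partial f\in\RR^X$ by
\[
\partial f(x)=\sum_{e\text{ enters }x}f(e)-\sum_{e\text{ leaves }x}f(e).
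\]
The coordinates of $\partial f$ always sum to zero. We call $f$ a \emph{circulation} if $\partial f=0$.

Enumerate the arcs as $e_1,\dots,e_q$, and put $\ell(e_j)=2^j$ and $\varepsilon=1/q$. For $\varphi\in\RR^X$ and an arc $e=xx'$, define the \emph{slack}
\[
s_\varphi(e)=\ell(e)-\bigl(\varphi(x')-\varphi(x)\bigr)=\ell(e)-\langle\partial\chi_e,\varphi\rangle,
\]
and let
\[
K=\Bigl\{\varphi\in\RR^X:\ \sum_{x\in X}\varphi(x)=0\ \text{ and }\ s_\varphi(e)\ge0\text{ for all }e\in E\Bigr\}.
\]
For $\varphi\in K$ and $0<t\le\varepsilon$, put $B(\varphi,t)=\{e\in E:s_\varphi(e)<t\}$.

\begin{lemma}\label{lem:polytope}
The set $K$ is non-empty, convex and compact, and $B(\varphi,t)$ is a forest for every $\varphi\in K$ and every $t\in(0,\varepsilon]$.
\end{lemma}

\begin{proof}
The set $K$ is a polyhedron containing $0$. Let $\varphi\in K$ and $x,x'\in X$. Adding the inequalities $s_\varphi(e)\ge0$ along a path from $x$ to $x'$ gives $\varphi(x')-\varphi(x)\le\sum_{e\in E}\ell(e)$. Since the coordinates of $\varphi$ sum to zero, $K$ is bounded.

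Suppose that $B(\varphi,t)$ contains the arc set $Z$ of an undirected cycle. Go once around this cycle, and put $\eta(e)=1$ for the arcs traversed forwards and $\eta(e)=-1$ for the others. The values of $\varphi$ cancel, so
\[
\sum_{e\in Z}\eta(e)s_\varphi(e)=\sum_{e\in Z}\eta(e)\ell(e).
\]
The left-hand side has absolute value less than $q\varepsilon=1$. The right-hand side is a signed sum of distinct powers of $2$, and hence a non-zero integer. This is a contradiction.
\end{proof}

The next lemma is our main tool. It resembles the balancedness theorems of Scarf~\cite{Scarf} and Shapley~\cite{Shapley}. Its proof uses the standard projection argument for the variational inequality of Hartman and Stampacchia~\cite{HS}.

\begin{lemma}\label{lem:balance}
Suppose that a vector $b_B\in\RR^E$ is given for every forest $B$ of $N$. Then there are forests $B_1\subseteq\dots\subseteq B_k$, positive numbers $\lambda_1,\dots,\lambda_k$ with sum $1$, and a non-negative vector $g\in\RR^E$ supported on $B_1$, such that
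\[
g+\sum_{i=1}^k\lambda_i\,b_{B_i}
\]
is a circulation.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:polytope}, we may define $b\colon K\to\RR^E$ by
\[
b(\varphi)=\frac1\varepsilon\int_0^\varepsilon b_{B(\varphi,t)}\,dt .
\]
The integrand is a step function of $t$. Let $\beta$ be the largest Euclidean norm of a vector $b_B$. If $B(\varphi,t)\ne B(\psi,t)$, then $t$ lies between $s_\varphi(e)$ and $s_\psi(e)$ for some arc $e$. Therefore
\[
\|b(\varphi)-b(\psi)\|\le\frac{2\beta}{\varepsilon}\sum_{e\in E}|s_\varphi(e)-s_\psi(e)|,
\]
and so $b$ is continuous.

Let $\pi\colon\RR^X\to K$ send each point to the nearest point of $K$. This map is continuous, and $\langle z-\pi(z),\psi-\pi(z)\rangle\le0$ for all $z\in\RR^X$ and $\psi\in K$. By Brouwer's theorem, the continuous map $\varphi\mapsto\pi(\varphi-\partial b(\varphi))$ from $K$ to $K$ has a fixed point $\varphi$. For this point,
\[
\langle-\partial b(\varphi),\psi-\varphi\rangle\le0\qquad\text{for all }\psi\in K.
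\]
In other words, $\varphi$ maximises the linear function $\psi\mapsto\langle-\partial b(\varphi),\psi\rangle$ subject to the constraints $\langle\partial\chi_e,\psi\rangle\le\ell(e)$ for $e\in E$ and $\langle\mathbf 1,\psi\rangle=0$. By linear programming duality and complementary slackness, there are $\gamma\in\RR$ and a non-negative vector $g$, supported on $\{e:s_\varphi(e)=0\}$, such that
\[
-\partial b(\varphi)=\partial g+\gamma\mathbf 1 .
\]
Summing the coordinates shows that $\gamma=0$. Hence $g+b(\varphi)$ is a circulation.

The forests $B(\varphi,t)$ increase with $t$. Let $B_1\subseteq\dots\subseteq B_k$ be the distinct ones which occur on intervals of positive length, and let $\varepsilon\lambda_i$ be the length of the interval on which $B_i$ occurs. Then $b(\varphi)=\sum_i\lambda_ib_{B_i}$. An arc of slack zero belongs to $B(\varphi,t)$ for every $t\in(0,\varepsilon]$, so $g$ is supported on $B_1$.
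\end{proof}

\section{The weight function}\label{sec:weight}

For this section and the proof of Theorem~\ref{thm:main}, fix a non-trivial strong digraph $D$ and a non-empty set $T\subseteq V(D)$, and put $a=\alpha(D[T])$. We use the usual splitting of vertices, as in the flow approach to cycle covers of Cameron and Edmonds~\cite{CE} and Seb\H{o}~\cite{Sebo}. Let $N$ have two nodes $v^-$ and $v^+$ for each $v\in V(D)$, and the following arcs:
\begin{enumerate}[label=\textup{(N\arabic*)}]
\item a \emph{vertex arc} $e_v=v^-v^+$ for each vertex $v$ of $D$;
\item a \emph{link} $e_{uv}=u^+v^-$ for each arc $uv$ of $D$.
\end{enumerate}
Then $N$ is non-trivial and strong, and its cycles correspond to the cycles of $D$. As before, $X$ and $E$ denote the node set and the arc set of $N$. For $S\subseteq E$, let $X(S)$ be the set of ends of the arcs in $S$. Put $E_T=\{e_v:v\in T\}$.

For each forest $B$ of $N$, let
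\[
R(B)=\{v\in T:e_v\in B\}.
\]
By Theorem~\ref{thm:GM}, we can fix a partition $\mathcal P(B)$ of $D[T\setminus R(B)]$ into at most $a$ paths; it is empty if $R(B)=T$. Let $M(B)$ be the set of links which correspond to the arcs of these paths. Then
\begin{equation}\label{eq:size}
|T|-|M(B)|=|R(B)|+|\mathcal P(B)|\le|R(B)|+a.
\end{equation}

Now let $F$ be a forest of $N$ and let $r\in X(E_T)$. Choose a root in each component of $(X,F)$, taking $r$ as the root of its own component. For $e\in F$, let $\sigma(e)$ be the end of $e$ which is farther from the root, where distances ignore directions. The map $\sigma\colon F\to X$ is injective and does not take the value $r$. Put
\[
W=\{r\}\cup\sigma(F\cap E_T),
\]
and note that $W\subseteq X(E_T)$. For a vector $y\in\RR^E$ supported on the links, let $d_y(x)$ be the sum of $y(e)$ over the links $e$ incident with the node $x$. We define the \emph{weight} of $y$, with respect to $F$ and $r$, by
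\[
w(y)=|T|-\sum_{e\in E}y(e)-\sum_{x\in W}\bigl(1-d_y(x)\bigr).
\]
This is an affine function of $y$. Call a set of links a \emph{matching} if no two of them have a common end. Each set $M(B)$ is a matching, and for every matching $M$ we have
\begin{equation}\label{eq:weight}
w(\chi_M)=|T|-|M|-|W\setminus X(M)|.
\end{equation}

We need two facts about $w$. The first is that the chosen path partitions have small weight.

\begin{lemma}\label{lem:small}
If $B\subseteq F$, then $w(\chi_{M(B)})\le a$. If in addition $r\notin X(M(B))$, then $w(\chi_{M(B)})\le a-1$.
\end{lemma}

\begin{proof}
Let $v\in R(B)$. Then $e_v\in F\cap E_T$, so $\sigma(e_v)\in W$. Since $v$ lies on no path of $\mathcal P(B)$, neither end of $e_v$ belongs to $X(M(B))$. Hence $W\setminus X(M(B))$ contains the $|R(B)|$ distinct nodes $\sigma(e_v)$ with $v\in R(B)$. If $r\notin X(M(B))$, then it contains $r$ as a further node. Both statements now follow from~\eqref{eq:size} and~\eqref{eq:weight}.
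\end{proof}

The second fact is that the weight bounds the number of arcs in a cyclic subdigraph.

\begin{lemma}\label{lem:round}
Let $B\subseteq F$, and let $L$ be the set of links $e_{uv}$ with $u,v\in T\setminus R(B)$. Suppose that $y_0$ and $g_0$ are non-negative vectors, supported on $L$ and on $B$ respectively, such that $\chi_{E_T}+y_0+g_0$ is a circulation. Then $D$ has a cyclic subdigraph $H$ with $T\subseteq V(H)$ and $m(H)-n(H)\le w(y_0)$.
\end{lemma}

\begin{proof}
Let $Q$ be the polyhedron of all pairs $(y,g)$ of non-negative vectors, supported on $L$ and on $B$ respectively, such that
\[
\partial y+\partial g=-\partial\chi_{E_T}.
\]
It contains $(y_0,g_0)$. Let $(y,g)\in Q$ and $v\in T\setminus R(B)$. Since $e_v$ lies in neither $L$ nor $B$, the circulation $\chi_{E_T}+y+g$ has value exactly $1$ on $e_v$. The arc $e_v$ is the only arc leaving $v^-$ and the only arc entering $v^+$. Therefore
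\begin{equation}\label{eq:unit}
g(e_v)=0\qquad\text{and}\qquad\sum_{e\text{ a link at }x}\bigl(y(e)+g(e)\bigr)=1\quad\text{for }x\in\{v^-,v^+\}.
\end{equation}
In particular, $0\le y(e)\le1$ for all $e$, so $w(y)$ is bounded on $Q$.

The equations defining $Q$ have an integral right-hand side. Their matrix is the incidence matrix of a directed multigraph, so it is totally unimodular. Hence $w(y)$ attains its minimum over $Q$ at an integral point~\cite[Chapter~19]{Schrijver}. Let $(y,g)$ be such a point. By~\eqref{eq:unit}, we have $y=\chi_M$ for a matching $M\subseteq L$, and
\begin{equation}\label{eq:apart}
\text{no arc $e$ with $g(e)>0$ has an end in $X(M)$.}
\end{equation}

Put $J=\{e\in E\setminus E_T:g(e)>0\}$, so that $J\subseteq F$. The set of arcs on which the non-negative circulation $\chi_{E_T}+y+g$ is positive is
\[
S=E_T\cup M\cup J,
\]
and this union is disjoint by~\eqref{eq:apart}. Every arc of $S$ lies on a cycle of $N$ contained in $S$. Let $H$ consist of the vertices $v$ with $e_v\in S$ and the arcs $uv$ with $e_{uv}\in S$. Then $H$ is a union of cycles of $D$, and $T\subseteq V(H)$. Moreover, $|S|=n(H)+m(H)$ and $|X(S)|=2n(H)$, so
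\begin{equation}\label{eq:excess}
m(H)-n(H)=|T|+|M|+|J|-|X(S)|.
\end{equation}

Consider the three subsets $\sigma(J)$, $X(M)$ and $W\setminus X(M)$ of $X(S)$. The set $\sigma(J)$ is disjoint from $X(M)$ by~\eqref{eq:apart}. It is disjoint from $W$ because $J\cap E_T=\emptyset$ and $\sigma$ is an injection which avoids $r$. Thus the three sets are pairwise disjoint, and
\[
|X(S)|\ge|J|+2|M|+|W\setminus X(M)|.
\]
Together with~\eqref{eq:excess} and~\eqref{eq:weight}, this gives
\[
m(H)-n(H)\le|T|-|M|-|W\setminus X(M)|=w(y)\le w(y_0).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The matchings $M(B)$ were fixed without reference to $F$ and $r$. We may therefore apply Lemma~\ref{lem:balance} first and choose the weight function afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:balance} to the digraph $N$ of Section~\ref{sec:weight}, with
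\[
b_B=\chi_{E_T}+\chi_{M(B)}
\]
for every forest $B$. We obtain forests $B_1\subseteq\dots\subseteq B_k$, positive numbers $\lambda_1,\dots,\lambda_k$ with sum $1$, and a non-negative vector $g_0$ supported on $B_1$, such that $\chi_{E_T}+y_0+g_0$ is a circulation, where
\[
y_0=\sum_{i=1}^k\lambda_i\,\chi_{M(B_i)}.
\]
For every $i$ we have $R(B_1)\subseteq R(B_i)$. Hence $y_0$ is supported on the links $e_{uv}$ with $u,v\in T\setminus R(B_1)$.

If $\mathcal P(B_1)$ is non-empty, let $v$ be the first vertex of one of its paths. Otherwise, let $v$ be any vertex of $T$. In both cases the node $r=v^-$ lies in $X(E_T)\setminus X(M(B_1))$. Let $w$ be the weight with respect to $F=B_k$ and $r$. Since $w$ is affine, Lemma~\ref{lem:small} gives
\[
w(y_0)=\sum_{i=1}^k\lambda_i\,w(\chi_{M(B_i)})\le a-\lambda_1<a.
\]
By Lemma~\ref{lem:round} with $B=B_1$, there is a cyclic subdigraph $H$ of $D$ with $T\subseteq V(H)$ and $m(H)-n(H)<a$. Both sides of this inequality are integers, so $m(H)\le n(H)+a-1$.
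\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part~\ref{it:global} follows from Theorem~\ref{thm:main} with $T=V(D)$.

For~\ref{it:local}, let $C$ be a component of $H$ and put $D'=D[V(C)]$. Then $D'$ is non-trivial and strong. By Theorem~\ref{thm:main}, it has a cyclic spanning subdigraph $C'$ with $m(C')\le n(C)+\alpha(D')-1$. Replacing $C$ by $C'$ in $H$ gives a cyclic spanning subdigraph of $D$, so $m(C)\le m(C')$ by the choice of $H$. Hence $\mu(C)=m(C)-n(C)+1\le\alpha(D')$.

For~\ref{it:indec}, note that the vertex sets of the components of $H$ partition $V(D)$ and induce non-trivial strong subdigraphs. The hypothesis therefore forces $c(H)=1$, and~\ref{it:global} completes the proof.
\end{proof}

\section{Further remarks}\label{sec:remarks}

We first check that the bound cannot be lowered.

\begin{proposition}\label{prop:sharp}
For all integers $a\ge1$ and $n\ge2a+1$, there is a strong oriented graph with $n$ vertices and stability number $a$ in which every cyclic spanning subdigraph has at least $n+a-1$ arcs.
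\end{proposition}

\begin{proof}
Take $a$ vertex-disjoint transitive tournaments, each with at least two vertices and with $n-1$ vertices in total. Add a vertex $z$, an arc from the sink of each tournament to $z$, and an arc from $z$ to every vertex of the tournaments which is not a sink. The result is a strong oriented graph with stability number $a$. The source of each tournament has $z$ as its only in-neighbour. In a cyclic spanning subdigraph, $z$ therefore has out-degree at least $a$, and each of the other $n-1$ vertices has out-degree at least $1$.
\end{proof}

\begin{remark}\label{rem:strong}
In Theorem~\ref{thm:main}, it is not enough to assume that every vertex of $D$ lies on a cycle. Take two copies of the oriented graph in Proposition~\ref{prop:sharp} with $a\ge2$, and add all arcs from the first copy to the second. The resulting digraph $D$ has stability number $a$, and none of the added arcs lies on a cycle. Hence every cyclic spanning subdigraph of $D$ has at least $n(D)+2a-2$ arcs.
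\end{remark}

\begin{remark}\label{rem:gap}
Conjecture~\ref{conj:Bondy} cannot be proved by minimising the number of arcs alone. Take three disjoint cycles of length $2$, with vertex sets $\{x,x'\}$, $\{y,y'\}$ and $\{z,z'\}$. Add all four arcs from $\{x,x'\}$ to $\{y,y'\}$, and the arcs $yz$ and $zx$. This digraph is strong and has stability number $2$. Its only cyclic spanning subdigraph with six arcs consists of the three original cycles, and has cyclomatic number $3$. On the other hand, the union of the cycles $xx'y'yzx$ and $zz'z$ has seven arcs and cyclomatic number $2$.
\end{remark}

The rounding in Lemma~\ref{lem:round} gives no control over the number of components. The theorem of Bessy and Thomass\'e on Gallai's conjecture~\cite{BT07} gives a cyclic spanning subdigraph with at most $\alpha(D)$ components. Conjecture~\ref{conj:Bondy} would imply that this bound and ours hold for the same subdigraph, which suggests the following intermediate step.

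\begin{question}\label{q:both}
Does every non-trivial strong digraph $D$ have a cyclic spanning subdigraph with at most $n(D)+\alpha(D)-1$ arcs and at most $\alpha(D)$ components?
\end{question}

The strong spanning subdigraph of~\cite{BT03} can be found in polynomial time. In our proof, the only step which is not evidently efficient is the use of Brouwer's theorem in Lemma~\ref{lem:balance}.

\begin{question}\label{q:algorithm}
Given a non-trivial strong digraph $D$, can a cyclic spanning subdigraph with at most $n(D)+\alpha(D)-1$ arcs be found in polynomial time?
\end{question}

\begin{thebibliography}{99}

\bibitem{BT03}
S.~Bessy and S.~Thomass\'e,
Every strong digraph has a spanning strong subgraph with at most $n+2\alpha-2$ arcs,
\emph{J. Combin. Theory Ser. B} \textbf{87} (2003), 289--299.

\bibitem{BT07}
S.~Bessy and S.~Thomass\'e,
Spanning a strong digraph by $\alpha$ circuits: a proof of Gallai's conjecture,
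\emph{Combinatorica} \textbf{27} (2007), 659--667.

\bibitem{Bondy}
J.~A.~Bondy,
A short proof of the Chen--Manalastas theorem,
\emph{Discrete Math.} \textbf{146} (1995), 289--292.

\bibitem{CE}
K.~Cameron and J.~Edmonds,
Coflow polyhedra,
\emph{Discrete Math.} \textbf{101} (1992), 1--21.

\bibitem{Camion}
P.~Camion,
Chemins et circuits hamiltoniens des graphes complets,
\emph{C. R. Acad. Sci. Paris} \textbf{249} (1959), 2151--2152.

\bibitem{CM}
C.~C.~Chen and P.~Manalastas,
Every finite strongly connected digraph of stability $2$ has a Hamiltonian path,
\emph{Discrete Math.} \textbf{44} (1983), 243--250.

\bibitem{Gallai}
T.~Gallai,
Problem 15,
in \emph{Theory of Graphs and its Applications} (M.~Fiedler, ed.), Czechoslovak Academy of Sciences, Prague, 1964.

\bibitem{GM}
T.~Gallai and A.~N.~Milgram,
Verallgemeinerung eines graphentheoretischen Satzes von R\'edei,
\emph{Acta Sci. Math. (Szeged)} \textbf{21} (1960), 181--186.

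\bibitem{HS}
P.~Hartman and G.~Stampacchia,
On some non-linear elliptic differential-functional equations,
\emph{Acta Math.} \textbf{115} (1966), 271--310.

\bibitem{OPG}
Open Problem Garden,
Cyclic spanning subdigraph with small cyclomatic number,
\url{http://www.openproblemgarden.org}.

\bibitem{Scarf}
H.~E.~Scarf,
The core of an $N$ person game,
\emph{Econometrica} \textbf{35} (1967), 50--69.

\bibitem{Schrijver}
A.~Schrijver,
\emph{Theory of Linear and Integer Programming},
Wiley, Chichester, 1986.

\bibitem{Sebo}
A.~Seb\H{o},
Minmax relations for cyclically ordered digraphs,
\emph{J. Combin. Theory Ser. B} \textbf{97} (2007), 518--552.

\bibitem{Shapley}
L.~S.~Shapley,
On balanced games without side payments,
in \emph{Mathematical Programming} (T.~C.~Hu and S.~M.~Robinson, eds.), Academic Press, New York, 1973, 261--290.

\end{thebibliography}

\end{document}
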